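\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\bar{\mathbb F}}
\newcommand{\kay}{{\boldsymbol k}}
\newcommand{\OK}{O_{\kay}}
\newcommand{\CC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ZH}{\widehat{\mathcal Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\phih}{\widehat\phi}
\newcommand{\degh}{\widehat{\deg}\,}
\newcommand{\Top}{\mathrm{top}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
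\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{maina}{Main Theorem A}
\newtheorem*{mainb}{Main Theorem B}

\title{A short proof of the pullback formula for an arithmetic theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

In this note we give short proofs of the two main theorems of Kudla and Yang
\cite{KY}. One identifies a generating series of special cycles on the moduli
stack of CM elliptic curves with the derivative of an Eisenstein series. The
other expresses the pullback of the arithmetic theta function of a Shimura curve
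in terms of such series.

To state them, let $\kay$ be an imaginary quadratic field with discriminant
$\Delta$, ring of integers $\OK$ and different $\partial$, and let $\CC$ be the
stack of elliptic curves with CM by $\OK$. A fractional ideal $\fa$ and classes
$\lambda\in\partial^{-1}\fa/\fa$ and $r\in\partial^{-1}/\OK$ determine a family
of $0$-cycles on $\CC$, whose arithmetic degrees are the coefficients of a series
$\phih_\CC(\tau;\fa,\lambda,r)$. They also determine an incoherent Eisenstein
series $E^*(\tau,s;\fa,\lambda,r)$ of weight $1$. Both definitions are recalled
in section~\ref{sec.def}. The first theorem extends the result of \cite{KRY1}.

\begin{maina}
For every $\kay$ and every $(\fa,\lambda,r)$,
$$E^{*,\prime}(\tau,0;\fa,\lambda,r)=-2\,\phih_\CC(\tau;\fa,\lambda,r).$$
Thus $\phih_\CC(\tau;\fa,\lambda,r)$ is a non-holomorphic modular form of
weight $1$.
\end{maina}

Now let $B$ be an indefinite division quaternion algebra over $\Q$ of
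discriminant $D$, let $O_B\supset\OK$ be a maximal order, and let $\M$ be the
integral model of the associated Shimura curve. The arithmetic theta function
$\phih(\tau)=\sum_t\ZH(t,v)\,q^t$ of \cite{KRY3} has coefficients in
$\widehat{\mathrm{CH}}{}^1(\M)$. Every left $O_B$-ideal $\Lambda$ that is stable
under right multiplication by $\OK$ gives a morphism $j_\Lambda:\CC\to\M$,
$E\mapsto\Lambda\otimes_{\OK}E$. Put
$$\theta(\tau;r)=\sum_{\alpha\in r+\OK,\ \tr(\alpha)=0}q^{N(\alpha)}.$$

\begin{mainb}
If $\Delta$ is prime to $D$, then for every $\Lambda$
$$\degh j_\Lambda^*\phih(\tau)=\sum_{r\in\partial^{-1}/\OK}
\theta(\tau;r)\,\phih_\CC(D\tau;\bar\fa,\lambda',r),$$
where $(\fa,\lambda)$ is attached to $\OK\subset O_B$ by Lemma~\ref{lem.order}
and $\lambda'=-\bar\lambda$.
\end{mainb}

Only the classes $r$ with a representative of trace zero contribute. The Main
Theorems of \cite{KY} carry the further hypothesis $2\nmid\Delta$, which we do
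not need.

In \cite{KY}, Theorem A is proved by counting points with the Siegel--Weil
formula, evaluating lengths and local Whittaker functions case by case, and
comparing the answers. Sankaran \cite{Sa} gave a more conceptual argument for
characteristic functions of lattices, which also uses the Siegel--Weil formula
and explicit Whittaker functions. We use neither the Siegel--Weil formula nor
closed formulas for the nonconstant coefficients. At the supporting prime $p$,
the derivative of the Whittaker function is a sum of volumes. Read inside the
local division algebra, the sets being measured are either empty or cosets, and
the condition for being nonempty is Gross's condition for an endomorphism to
lift. So the derivative equals the length \emph{term by term}
(Proposition~\ref{prop.length}), also when $p=2$. The expansion in volumes is
standard, cf.\ \cite{YZZ}, and the count by orbital integrals follows Howard and
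Yang \cite{Ho1,HY}. Integral formulas for lengths in a similar spirit were found
by Li \cite{Li}.

The difficulty in Theorem B is that the divisor $\ZZ(t)$ may contain the image
of $\CC$. In \cite{KY} this is treated by decomposing $\ZZ(t)$ into components
and using the arithmetic adjunction formula, quasi-canonical liftings, $p$-adic
uniformization and the multiplicities of vertical components. Later
Bruinier, Howard and Yang \cite{BHY} and Andreatta, Goren, Howard and Madapusi
Pera \cite{AGHM} showed that each branch of a special divisor containing a CM
cycle contributes as the inverse of the Hodge bundle does; see also
\cite{Ho2} and \cite[\S5.1]{Guo}. We owe to them this principle and the use of
an obstruction class to prove it. The proof in \cite{AGHM}, for odd $\Delta$,
works with integral models of GSpin Shimura varieties and specializes divisors
and Green functions to the normal cone of the CM cycle. Here one formula for
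homomorphisms between Serre tensors (Lemma~\ref{lem.hom}) gives both the special
endomorphisms and the line in which their obstructions lie. Nakayama's lemma
then identifies each such branch with this line, at all primes at once. The use of the
Serre construction is due to Howard \cite{Ho1}, and the way we sort the proper
intersections in section~\ref{sec.main} is that of \cite{KY}.

No result of \cite{KY} is assumed. Apart from general facts about abelian
schemes, Eisenstein series and the stacks involved, we quote Gross's theorem on
canonical liftings and the Chowla--Selberg formula, as \cite{KY} does.

\subsection{Notation}
We fix $\kay\subset\C$. Let $h$ be its class number, $w=|\OK^\times|$, and $\chi$
its quadratic character. Put
$$\Lambda(s,\chi)=|\Delta|^{\frac s2}L_\infty(s,\chi)L(s,\chi),\qquad
L_\infty(s,\chi)=\pi^{-\frac{s+1}2}\Gamma(\tfrac{s+1}2),$$
so that $\Lambda(s,\chi)=\Lambda(1-s,\chi)$ and $\Lambda(1,\chi)=2h/w$. For a
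prime $\ell$, let $O_\ell=\OK\otimes\Z_\ell$, and let $e_\ell$ be the
ramification index. The letter $N$ denotes norms and reduced norms. We write
$\tau=u+iv$, $e(x)=e^{2\pi ix}$, $q^m=e(m\tau)$, and
$$\beta_1(a)=\int_1^\infty e^{-ay}\,\frac{dy}y=-\log a-\gamma+O(a)
\qquad(a\to0^+),$$
where $\gamma$ is Euler's constant. The character $\psi=\prod\psi_\ell$ of
$\mathbb A/\Q$ is the one with $\psi_\infty=e$.

\bigskip
\centerline{\Large\bf Part I}

\section{\bf The special cycles and the Eisenstein series}\label{sec.def}

\subsection{Special cycles on $\CC$}
An object of $\CC$ over an $\OK$-scheme $S$ is an elliptic curve $E/S$ with an
action of $\OK$ that induces the structure map on $\Lie E$. For $S$ connected,
put $O_E=\End(E/S)$ and
$$L(E)=\{\beta\in O_E\mid\beta a=\bar a\beta\ \text{ for }a\in\OK\},\qquad
V(E)=L(E)\otimes\Q.$$
On $V(E)$ the form $N(\beta)=-\beta^2$ is positive definite. We use the same
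notation for the real torus $E^\Top$ underlying $E\in\CC(\C)$. In that case
$O_E\simeq M_2(\Z)$ and $N$ is negative definite on $V(E)$. We recall two facts.

(C1) (See \cite[\S5]{KRY1}.) The stack $\CC$ is proper and \'etale over $\OK$.
The class group permutes the isomorphism classes in each geometric fiber simply
transitively, by $E\mapsto\fb\otimes_{\OK}E$, and
$O_{\fb\otimes E}=\fb\,O_E\,\fb^{-1}$. At a geometric point $O_E=\OK$, unless the
characteristic is a prime $p$ not split in $\kay$. Then $O_E$ is a maximal order
in the quaternion algebra ramified at $p$ and $\infty$.

(C2) (Gross \cite[Proposition 3.3]{Gr}, with the Serre--Tate theorem.) Let $p$ be
non-split, let $\varpi$ be a uniformizer of $O_p$, and let $W$ be the completion
of the maximal unramified extension of $O_p$. For $n\ge0$, the endomorphism ring
of the unique lift of $E\in\CC(\bF_p)$ to $\CC(W/\varpi^{n+1})$ agrees with $O_E$
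away from $p$, and its completion at $p$ is $O_p+\varpi^nO_{E,p}$.

Fix $(\fa,\lambda,r)$, and choose representatives of $\lambda$ and $r$ in $\kay$.
Define $\partial_\lambda\mid\partial$ by
$\fa+\lambda\OK=\partial_\lambda^{-1}\fa$, and put
$c=N(\partial_\lambda^{-1}\fa)$. For $m\in\Q^\times$ consider the conditions
\begin{equation}\label{cond}
\beta\in L(E)\fa^{-1},\qquad r+\beta\lambda\in O_E,\qquad c\,N(\beta)=m.
\end{equation}
For $m>0$ let $\ZZ_\CC(m)$ be the stack of pairs $(E,\beta)$ satisfying
(\ref{cond}), and let $\lg(E,\beta)$ be the length of its local ring at a
geometric point. The degrees $Z(m,v)=Z(m,v;\fa,\lambda,r)$ are defined by
\begin{equation}\label{degrees}
Z(m,v)=\begin{cases}
\displaystyle\frac1w\sum_{\fp}\log N(\fp)\sum_{E\in\CC(\bF_\fp)}\sum_\beta\lg(E,\beta)
 &\text{if }m>0,\\[14pt]
\displaystyle\frac1w\sum_{E\in\CC(\C)}\sum_\beta\beta_1(4\pi|m|v)&\text{if }m<0,\\[14pt]
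-\Lambda'(1,\chi)-\frac12\Lambda(1,\chi)\log v&\text{if }m=0,\ r\in\OK,\\[2pt]
0&\text{if }m=0,\ r\notin\OK.
\end{cases}
\end{equation}
Here $E$ runs over isomorphism classes, and $\beta$ runs over all solutions of
(\ref{cond}) for $E$ if $m>0$, and for $E^\Top$ if $m<0$. Then\footnote{We index
by the exponent of $q$. Our $m$ is the $\mathbf m$ of \cite{KY}, where the same
cycle is labelled by the integer $mN(\partial_\lambda)$. Pairs are counted as in
\cite[\S3]{KY}, which gives the degree in the sense of stacks.}
$$\phih_\CC(\tau;\fa,\lambda,r)=\sum_{m\in\Q}Z(m,v)\,q^m.$$

\subsection{The Eisenstein series}
Let $\VV_\ell$ be $\kay_\ell$ with the quadratic form $Q=-cN$, and let
$\VV_\infty$ be $\C$ with $Q=cN$. Let $\varphi_\ell$ be the characteristic
function of $\{x\in\fa_\ell^{-1}\mid\bar r+x\lambda\in O_\ell\}$, and let
$\varphi_\infty=e^{-2\pi Q}$. The Weil representation of $\mathrm{SL}_2(\mathbb A)$
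attaches to $\varphi=\otimes\varphi_\ell$ the standard section
$\Phi(g,s)=(\omega(g)\varphi)(0)\,|a(g)|^s$, where $a(g)$ is the upper left entry
of the triangular factor in the Iwasawa decomposition of $g$. With $P$ the upper
triangular subgroup and
$g_\tau=v^{-1/2}\left(\begin{smallmatrix}v&u\\0&1\end{smallmatrix}\right)$, put
$$E^*(\tau,s;\fa,\lambda,r)=\Lambda(s+1,\chi)\,v^{-\frac12}
\sum_{g\in P(\Q)\backslash\mathrm{SL}_2(\Q)}\Phi(gg_\tau,s).$$
This converges for $\mathrm{Re}\,s>1$, and its continuation is holomorphic at
$s=0$. By the Bruhat decomposition, its $m$-th Fourier term is
\begin{equation}\label{fourier}
E_m^*(\tau,s)=\delta_{m,0}\,\varphi(0)\,\Lambda(s+1,\chi)\,v^{\frac s2}
-q^m\,W_{m,\infty}(s)\prod_{\ell<\infty}W_{m,\ell}(s),
\end{equation}
where, for the self-dual measures,
\begin{align}
W_{m,\ell}(s)&=|\Delta|_\ell^{-\frac{s+1}2}L_\ell(s+1,\chi)
\int_{\Q_\ell}\max(1,|b|)^{-s}\int_{\VV_\ell}\varphi_\ell(x)\,
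\psi_\ell\big(b(Q(x)-m)\big)\,dx\,db,\label{Wfin}\\
q^m\,W_{m,\infty}(s)&=L_\infty(s+1,\chi)\,v^{\frac s2}
\int_\R\frac{i\,e(-mb)}{(b+\tau)\,|b+\tau|^s}\,db.\label{Winf}
\end{align}
The minus sign in (\ref{fourier}) is the product of the local Weil indices. This
product is $1$ for the global space $(\kay,-cN)$, and replacing the signature
$(0,2)$ by $(2,0)$ changes its sign.

\subsection{A reduction}
The conditions (\ref{cond}) imply $r\partial_\lambda\subset O_E\cap\kay=\OK$.
Likewise $\varphi=0$ unless $r\in\partial_\lambda^{-1}$. So in proving Theorem A
we may assume that $r\in\partial_\lambda^{-1}$. For each $\ell$, choose a
generator $\lambda_\ell$ of $(\partial_\lambda^{-1}\fa)_\ell$ congruent to
$\lambda$ modulo $\fa_\ell$. For $\beta\in V(E)$, the first two conditions in
(\ref{cond}) are then equivalent to
\begin{equation}\label{xi}
\xi_\ell:=r+\beta\lambda_\ell\in O_{E,\ell}\qquad\text{for all }\ell,
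\end{equation}
since multiplying (\ref{xi}) by $\partial_\lambda$ gives $\beta\fa\subset O_E$.
In the same way, $\varphi_\ell$ is the characteristic function of
$\{x\in\kay_\ell\mid\bar r+x\lambda_\ell\in O_\ell\}$.

\section{\bf Counting by orbital integrals}

Let $m\ne0$. Let $\Diff(m)$ consist of the primes $\ell$ at which $-m/c$ is not a
norm from $\kay_\ell$, together with $\infty$ if $m<0$. It differs from the
ramification set of the quaternion algebra $(\Delta,-m/c)$ exactly at $\infty$,
so it has odd cardinality.

Let $p\le\infty$ be non-split. Take $E\in\CC(\bF_p)$ if $p<\infty$, and let $E$ be
the real torus underlying a point of $\CC(\C)$ if $p=\infty$. There is a
$\beta\in V(E)$ with $cN(\beta)=m$ if and only if
$O_E\otimes\Q\simeq(\Delta,-m/c)$, that is, $\Diff(m)=\{p\}$. Hence
\begin{equation}\label{vanish}
Z(m,v)=0\qquad\text{if }|\Diff(m)|>1.
\end{equation}
If $\Diff(m)=\{p\}$, fix such a pair $(E,\beta)$, not necessarily satisfying
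(\ref{xi}), and put $\xi_\ell=r+\beta\lambda_\ell$. Let
$T_\ell=\kay_\ell^\times/\Q_\ell^\times O_\ell^\times$, and define, for
$\ell\ne p$ and for $p<\infty$ respectively,
$$\Orb_\ell=\#\{t\in T_\ell\mid t^{-1}\xi_\ell\,t\in O_{E,\ell}\},\qquad
\nu=\#\{n\ge0\mid\xi_p\in O_p+\varpi^nO_{E,p}\}.$$

\begin{prop}\label{prop.count}
If $\Diff(m)=\{p\}$, then
$$Z(m,v)=\prod_{\ell\ne p}\Orb_\ell\cdot\begin{cases}\nu\log p&\text{if }p<\infty,\\
\frac12\beta_1(4\pi|m|v)&\text{if }p=\infty.\end{cases}$$
\end{prop}

\begin{proof}
By (C1) and Hilbert's Theorem 90, the pairs satisfying the last condition of
(\ref{cond}) are the $((t)\otimes E,\,g\beta g^{-1})$. Here $t$ runs over finite
id\`eles representing the ideal classes, and $g$ runs over
$\kay^\times/\Q^\times$. Put $t'=g^{-1}t$. Such a pair satisfies (\ref{xi}) at
$\ell\ne p$ if and only if $t_\ell'^{-1}\xi_\ell\,t'_\ell\in O_{E,\ell}$. If this
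holds for all $\ell\ne p$ and $p<\infty$, the pair contributes the length $\nu$,
possibly $0$. This follows from (C2), because $\kay_p^\times$ normalizes
$O_p+\varpi^nO_{E,p}$.

The map $\kay^\times/\Q^\times\to\bigoplus_\ell T_\ell$ has kernel
$\OK^\times/\{\pm1\}$, and its cokernel is the class group. So $t'$ runs $w/2$
times over $\bigoplus_\ell T_\ell$, and the sum in (\ref{degrees}) factors as a
product over $\ell$. For $p<\infty$, note that $|T_p|=e_p$ and
$e_p\log N(\fp)=2\log p$.
\end{proof}

\section{\bf Whittaker functions and lengths}

For $m\in\Q$ and a prime $\ell$, put $a_\ell=-mN(\lambda_\ell)/c$ and
$$d_n=\ell^n\vol\{x\in r+O_\ell\mid N(x)-a_\ell\in\ell^n\Z_\ell\},\qquad
\vol(O_\ell)=1.$$
In (\ref{Wfin}), take $-\bar x\bar\lambda_\ell$ as the new variable. Since
$c/N(\lambda_\ell)$ is a unit, the self-dual measure becomes
$|\Delta|_\ell^{1/2}\vol$. Insert
$\max(1,|b|)^{-s}=(1-\ell^{-s})\sum_{n\ge0}\ell^{-ns}\,\mathbf 1_{|b|\le\ell^n}$
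and integrate over $b$. This gives
\begin{equation}\label{volumes}
W_{m,\ell}(s)=|\Delta|_\ell^{-\frac s2}\,L_\ell(s+1,\chi)\,(1-\ell^{-s})
\sum_{n\ge0}d_n\,\ell^{-ns}.
\end{equation}

\begin{lem}\label{lem.value}
Let $m\ne0$. Then $W_{m,\ell}(s)$ is holomorphic at $s=0$, and is identically $1$
for almost all $\ell$. If $\ell\in\Diff(m)$, then $W_{m,\ell}(0)=0$. If
$\Diff(m)=\{p\}$ and $\ell\ne p$, then $W_{m,\ell}(0)=\Orb_\ell$.
\end{lem}

\begin{proof}
Give the norm one group $\kay_\ell^1$ the quotient of the Haar measures
$dx/|N(x)|$ and $da/|a|$ on $\kay_\ell^\times$ and $\Q_\ell^\times$. By Hilbert's
Theorem 90, $t\mapsto\bar t/t$ identifies $T_\ell$ with $\kay_\ell^1/U$, where
$U=\{\bar t/t\mid t\in O_\ell^\times\}$. The indices
$[\kay_\ell^1\cap O_\ell^\times:U]$ and $[\Z_\ell^\times:N(O_\ell^\times)]$ both
equal $e_\ell$, so $U$ has measure
$\vol(O_\ell^\times)/\vol(\Z_\ell^\times)=L_\ell(1,\chi)^{-1}$.

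The set $r+O_\ell$ is stable under the open group
$O_\ell^\times\cap(1+\partial O_\ell)$, which contains $U$. So the number
$\rho(a)$ of $U$-orbits in $\{x\in r+O_\ell\mid N(x)=a\}$ is locally constant on
$\Q_\ell^\times$, and $L_\ell(1,\chi)\,d_n$ is the mean of $\rho$ on
$a_\ell+\ell^n\Z_\ell$. Hence $d_n$ is constant for large $n$, and
(\ref{volumes}) gives $W_{m,\ell}(0)=\rho(a_\ell)$. If $\ell\in\Diff(m)$, then
$a_\ell$ is not a norm and $\rho(a_\ell)=0$. If $\ell\nmid\Delta$ and $a_\ell$ is
a unit, then $d_0=1$ and $d_n=L_\ell(1,\chi)^{-1}$ for $n\ge1$, so
$W_{m,\ell}(s)=1$.

For the last claim, identify the Tate module of $E$ with $O_\ell$, so that
$O_{E,\ell}=\End_{\Z_\ell}(O_\ell)$. Then $\beta\lambda_\ell$ acts by
$z\mapsto-x_0\bar z$ for some $x_0$ with $N(x_0)=(\beta\lambda_\ell)^2=a_\ell$.
With $x=x_0\bar t/t$, the element $t^{-1}\xi_\ell\,t$ acts by
$$z\longmapsto rz-x\bar z=r(z-\bar z)+(r-x)\bar z.$$
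Since $z-\bar z\in\partial O_\ell$ for $z\in O_\ell$, this map preserves $O_\ell$
if and only if $x\in r+O_\ell$. Thus $\Orb_\ell=\rho(a_\ell)$.
\end{proof}

\begin{prop}\label{prop.length}
If $\Diff(m)=\{p\}$ with $p<\infty$, then $W'_{m,p}(0)=\nu\log p$.
\end{prop}

\begin{proof}
As $d_n=0$ for large $n$, (\ref{volumes}) gives
$W'_{m,p}(0)=\log p\cdot L_p(1,\chi)\sum_nd_n$. The ring $O_{E,p}$ is the
valuation ring of a division algebra. Its maximal ideal $\fP$ satisfies
$\fP^n=\{y\mid N(y)\in p^n\Z_p\}$. Since $N(x+\beta\lambda_p)=N(x)-a_p$ for
$x\in\kay_p$, we have
$$d_n=p^n\vol\{x\in O_p\mid x+\xi_p\in\fP^n\}.$$
The set on the right is a coset of $O_p\cap\fP^n$ if $\xi_p\in O_p+\fP^n$, and
is empty otherwise.

If $p$ is ramified, then $\fP^n=\varpi^nO_{E,p}$ and $O_p\cap\fP^n$ has volume
$p^{-n}$. So $d_n=1$ for $n<\nu$, and $d_n=0$ otherwise. If $p$ is inert, then
$O_{E,p}=O_p+\fP$, whence
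$$O_p+\fP^{2n+1}=O_p+\fP^{2n}=O_p+p^nO_{E,p}.$$
The ideals $O_p\cap\fP^{2n}$ and $O_p\cap\fP^{2n+1}$ have volumes $p^{-2n}$ and
$p^{-2n-2}$. So $d_{2n}+d_{2n+1}=1+p^{-1}$ for $n<\nu$, and is $0$ otherwise. In
both cases $L_p(1,\chi)\sum_n d_n=\nu$.
\end{proof}

\begin{lem}\label{lem.arch}
If $m>0$, then $W_{m,\infty}(0)=2$. If $m<0$, then $W_{m,\infty}(0)=0$ and
$W'_{m,\infty}(0)=\beta_1(4\pi|m|v)$. Finally,
$W_{0,\infty}(s)=L_\infty(s,\chi)\,v^{-s/2}$.
\end{lem}

\begin{proof}
After the shift $b\mapsto b-u$, the integrand of (\ref{Winf}) is
$e(mu)\,(v-ib)^{-1-\frac s2}(v+ib)^{-\frac s2}e(-mb)$. Substitute
$(v\mp ib)^{-a}=\frac{(2\pi)^a}{\Gamma(a)}\int_0^\infty y^{a-1}e^{-2\pi vy}e(\pm by)\,dy$.
Fourier inversion gives the classical formula
$$W_{m,\infty}(s)=\frac2{\Gamma(s/2)}\int_{\max(0,-m)}^\infty
\big(4\pi v\,y(y+m)\big)^{\frac s2}\,e^{-4\pi vy}\,\frac{dy}y.$$
Here $2/\Gamma(s/2)=s+O(s^2)$. The integral is $2/s+O(1)$ if $m>0$, and
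$\beta_1(4\pi|m|v)+O(s)$ if $m<0$. If $m=0$, it is $(4\pi v)^{-s/2}\Gamma(s)$,
and the duplication formula applies.
\end{proof}

\begin{proof}[Proof of Main Theorem A]
We show that $E_m^{*,\prime}(\tau,0)=-2Z(m,v)\,q^m$ for every $m$. Let $m\ne0$.
If $|\Diff(m)|>1$, at least two factors in (\ref{fourier}) vanish at $s=0$, and
the claim follows from (\ref{vanish}). If $\Diff(m)=\{p\}$, the factor at $p$
vanishes, and the three preceding results give
$$E_m^{*,\prime}(\tau,0)=-q^m\prod_{\ell\ne p}\Orb_\ell\cdot
\begin{cases}2\nu\log p&\text{if }p<\infty,\\
\beta_1(4\pi|m|v)&\text{if }p=\infty.\end{cases}$$
Now apply Proposition~\ref{prop.count}.

Let $m=0$. If $r\notin\OK$, then $\varphi(0)=0$, and at some ramified $\ell$ no
element of $r+O_\ell$ has integral norm. So $W_{0,\ell}=0$ and $E_0^*=0$. Suppose
that $r\in\OK$. For $\ell\mid\Delta$ all $d_n$ equal $1$, so
$W_{0,\ell}(s)=|\Delta|_\ell^{-s/2}$. For $\ell\nmid\Delta$, the inner integral in
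(\ref{Wfin}) is $1$ if $|b|\le1$ and $\chi_\ell(b)|b|^{-1}$ otherwise, so
$W_{0,\ell}(s)=L_\ell(s,\chi)$. Therefore
$$E_0^*(\tau,s)=\Lambda(1+s,\chi)\,v^{\frac s2}-\Lambda(1-s,\chi)\,v^{-\frac s2},$$
and its derivative at $s=0$ is $-2Z(0,v)$.
\end{proof}

\bigskip
\centerline{\Large\bf Part II}

\section{\bf The Shimura curve and the morphisms $j_\Lambda$}

\subsection{The classes $\ZH(t,v)$}
We recall the definitions from \cite[Chapter 3]{KRY3}, in the form used in
\cite{KY}. The stack $\M$ classifies abelian surfaces $A$ with an action of $O_B$
such that each $b\in O_B$ has its reduced characteristic polynomial on $\Lie A$.
It is regular, and flat of relative dimension $1$ over $\Z$. An endomorphism of
$A$, or of $A^\Top$, is \emph{special} if it is $O_B$-linear and has trace zero.
For $t>0$, the stack $\ZZ(t)$ of pairs $(A,x)$, with $x$ special and $x^2=-t$, is
finite and unramified over $\M$ and has finite generic fiber. The direct image of
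its cycle is a divisor, also written $\ZZ(t)$. For $t<0$ put $\ZZ(t)=0$.

For $A\in\M(\C)$ and an $\R$-linear endomorphism $x$ of $\Lie A$, let $x_-$ be its
antilinear part, and put $\|x_-\|^2=|\det_\R x_-|^{1/2}$. For $t\ne0$, Kudla's
Green function for $\ZZ(t)$ is
$$\Xi(t,v)(A)=\sum_x\beta_1(4\pi v\|x_-\|^2),$$
summed over the special endomorphisms of $A^\Top$ with $x^2=-t$, and
$\ZH(t,v)=(\ZZ(t),\Xi(t,v))$. This is zero unless $t\in\Z$. We view a pair
$(\ZZ,g)$ as the line bundle $\OO(\ZZ)$ with $-\log\|1\|^2=g$, and pull it back
as such.

For an abelian scheme $X$ of relative dimension $d$, let $\widehat\omega_X$ be
$\det(\Lie X)^\vee$ with the metric
$\|\eta\|^2=(2\pi)^{-d}|\int\eta\wedge\bar\eta|$. The constant term is
\begin{equation}\label{const}
\ZH(0,v)=-\widehat\omega_A-\big(0,\log(4\pi e^\gamma Dv)\big),
\end{equation}
with $A$ universal. (In \cite{KRY2,KRY3,KY} the factor $4\pi e^\gamma$ is part of
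the metric.)

On $\CC$, the degree of a divisor is computed as in the first line of
(\ref{degrees}), and $\degh(0,g)=\frac1w\sum_{E\in\CC(\C)}g(E)$. For the universal
$E$, the Chowla--Selberg formula, cf.\ \cite[(0.12)]{KRY2}, states that
$2\,\degh\widehat\omega_E+\frac hw\log(4\pi e^\gamma)=\Lambda'(1,\chi)$. So for
$r\in\OK$,
\begin{equation}\label{CS}
Z(0,v)=-2\,\degh\widehat\omega_E-\frac hw\log(4\pi e^\gamma v).
\end{equation}

\subsection{The order $O_B$}
From now on $\Delta$ is prime to $D$. Write $B=\kay\oplus\kay\delta$, with
$\delta a=\bar a\delta$ for $a\in\kay$ and $\delta^2=\kappa>0$. Descriptions of
the following kind go back to Dorman \cite{Do}.

\begin{lem}\label{lem.order}
There are a unique fractional ideal $\fa$ and a unique $\lambda\in\kay/\fa$ such
that
$$O_B=\OK\oplus\fa^{-1}(\delta-\lambda)=\OK\oplus(\delta+\bar\lambda)\bar\fa^{-1}.$$
They satisfy $N(\fa)=\kappa|\Delta|/D$ and $\fa+\lambda\OK=\partial^{-1}\fa$.
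\end{lem}

\begin{proof}
The projection $O_B\to\kay\delta$ has kernel $\OK$, and its image is a projective
$\OK$-module $\fa^{-1}\delta$. A splitting gives the first decomposition, and the
main involution gives the second. The reduced discriminant $D$ of $O_B$ equals
that of the lattice $\OK\oplus\fa^{-1}\delta$, which is $\kappa|\Delta|/N(\fa)$.
The integrality of traces and norms on $\fa^{-1}(\delta-\lambda)$ gives
$\lambda\in\partial^{-1}\fa$ and $N(\lambda)-\kappa\in N(\fa)\Z$. So the integral
ideal $\lambda\partial\fa^{-1}$ has norm congruent to $D$ modulo $\Delta$, and is
prime to $\partial$.
\end{proof}

These are the $\fa$ and $\lambda$ of \cite[\S7]{KY}. The twist used there is
$\bar{\mathbf a}\mathbf a^{-1}\lambda$, for an id\`ele $\mathbf a$ generating
$\fa$. It agrees with our $\lambda'=-\bar\lambda$ modulo $\bar\fa$, since the
difference is $\bar{\mathbf a}\tr(\lambda\mathbf a^{-1})$. For the data
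$(\bar\fa,\lambda')$, the constant of section~\ref{sec.def} is $c=\kappa/D$.

\subsection{The morphisms}
Let $\Lambda\subset B$ be a lattice with $O_B\Lambda\OK=\Lambda$. As in \cite{KY},
$a\in\OK$ acts on $\Lambda$, and on $O_B$, by right multiplication by $\bar a$.
Tensor products with these modules are over $\OK$, so that
$b\bar a\otimes y=b\otimes ay$. The characteristic polynomial of $b\in O_B$ on the
$\OK$-module $\Lambda$ is the reduced one, so $E\mapsto\Lambda\otimes E$ is a
morphism $j=j_\Lambda:\CC\to\M$.

Replacing $\Lambda$ by $\Lambda\fb$ composes $j$ with an automorphism of $\CC$,
so it does not change degrees. It conjugates the right order of $\Lambda$ by
$\fb$. Now the maximal orders of $B_\ell$ containing $O_\ell$ are all conjugate
under $\kay_\ell^\times$. Indeed, there is only one if $\ell\mid D$, and otherwise
they are the stabilizers of the lattices $aO_\ell$, $a\in\kay_\ell^\times$, in
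$B_\ell\simeq\End_{\Q_\ell}(\kay_\ell)$. So we may assume that \emph{the right
order of $\Lambda$ is $O_B$}.

\section{\bf Homomorphisms between Serre tensors}

Let $X$ and $Y$ be two abelian schemes, two real tori or two $\OO_S$-modules,
with actions of $\OK$. Then $H=\Hom(X,Y)$ is an $\OK$-bimodule.

\begin{lem}\label{lem.hom}
We have
$$\Hom_{O_B}(\Lambda\otimes X,\Lambda\otimes Y)
=\{x\in O_B\otimes H\mid\bar ax=xa\ \text{ for }a\in\OK\},$$
where $\sum b_i\otimes y_i$ acts by $l\otimes z\mapsto\sum lb_i\otimes y_iz$.
\end{lem}

\begin{proof}
An element on the left is an $O_B$-linear map
$f:\Lambda\to\Hom(X,\Lambda\otimes Y)=\Lambda\otimes H$ with $f(l\bar a)=f(l)a$.
The $O_B$-module $\Lambda$ is projective and has right order $O_B$. So every
$O_B$-linear map $\Lambda\to\Lambda\otimes H$ is $l\mapsto lx$ for a unique
$x\in O_B\otimes H$.
\end{proof}

We apply this first to $X=Y=E$.

\begin{prop}\label{prop.endo}
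Let $E$ be an object of $\CC$ over a connected base, or the real torus underlying
a complex point. The special endomorphisms of $\Lambda\otimes E$ are the elements
$x=1\otimes\alpha+\delta\otimes\beta$ with
$$\alpha\in\partial^{-1},\quad\tr(\alpha)=0,\quad\beta\in L(E)\bar\fa^{-1},
\quad\alpha+\beta\lambda'\in O_E.$$
They satisfy $-x^2=N(\alpha)+\kappa N(\beta)$.
\end{prop}

\begin{proof}
Write $x\in B\otimes O_E$ as $1\otimes\alpha+\delta\otimes\beta$ with
$\alpha,\beta\in O_E\otimes\Q$. The condition $\bar ax=xa$ says that
$\alpha\in\kay$ and $\beta\in V(E)$. We have
$x=1\otimes(\alpha-\lambda\beta)+(\delta+\bar\lambda)\otimes\beta$. So, by
Lemma~\ref{lem.order}, $x\in O_B\otimes O_E$ if and only if
$\beta\bar\fa=\fa\beta\subset O_E$ and
$\alpha+\beta\lambda'=\alpha-\lambda\beta\in O_E$. These force
$\alpha\partial\subset O_E\cap\kay=\OK$. Finally $x$ has trace $\tr(\alpha)$, and
if this is zero the two summands of $x$ anticommute.
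\end{proof}

For an abelian scheme $X$, let $F(X)$ be the dual of the vector bundle
$H^1(X,\OO_X)$. Over $\C$, Hodge theory identifies $F(X)$ with the kernel of
$H_1(X,\C)\to\Lie X$, which is the complex conjugate of $\Lie X$. So
$\Hom(F(X),\Lie X)$ is the space of antilinear endomorphisms of $\Lie X$. For
$A=\Lambda\otimes E$ on $\CC$, define
$$\NN=\underline{\Hom}_{O_B}(F(A),\Lie A),\qquad\|y\|^2=|{\det}_\R\,y|^{1/2}.$$

\begin{prop}\label{prop.line}
The sheaf $\NN$ is a line bundle whose formation commutes with every base change,
and
$$\degh\widehat\NN=-2\,\degh\widehat\omega_E-\frac hw\log D.$$
\end{prop}

\begin{proof}
The additive functors $F$ and $\Lie$ commute with $\Lambda\otimes-$, so
Lemma~\ref{lem.hom} applies with $H=\underline{\Hom}(F(E),\Lie E)$. Since $\OK$
acts on $F(E)$ through the conjugate of the structure map, $ya=\bar ay$ for
$y\in H$. Write $\OK=\Z[a]$ with $\bar a-a=\sqrt\Delta$. Over any base, $\NN$ is
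then the kernel of $\vartheta\otimes1$ on $O_B\otimes H$, where
$\vartheta(b)=\bar ab-ba$. The map $\vartheta$ is $\sqrt\Delta$ times the
projection $B\to\kay$. By Lemma~\ref{lem.order},
$$\vartheta(O_B)=\sqrt\Delta\,(\OK+\lambda\fa^{-1})=\OK,\qquad
O_B^-:=O_B\cap\ker\vartheta=\partial\fa^{-1}\delta.$$
The image is a direct summand of $O_B$, so $\NN=O_B^-\otimes H$ over every base.

Serre duality gives $H\simeq\omega_E^{-2}$. Over $\C$, the antilinear map
$y_0:z\mapsto\bar z$ pairs with $dz^{\otimes2}$ to
$\pm(2\pi i)^{-1}\int dz\wedge d\bar z$, so it has norm $1$ in
$\widehat\omega_E^{-2}$. For $b\in O_B^-$ we have $(b\otimes y_0)^2=|N(b)|$, so
$\|b\otimes y_0\|^2=|N(b)|$. Thus $\widehat\NN$ is the tensor product of
$\widehat\omega_E^{-2}$ with the pullback of the metrized line $(O_B^-,|N|)$ on
$\Spec\OK$. The norms of the elements of $O_B^-$ generate
$\kappa|\Delta|N(\fa)^{-1}\Z=D\Z$, so that line has degree
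$\log[O_B^-:b\OK]-\log|N(b)|=-\log D$. Pullback to $\CC$ multiplies degrees
by $h/w$.
\end{proof}

\section{\bf The branches of $\ZZ(t)$ along $\CC$}

We use the usual obstruction to lifting a morphism into a smooth scheme,
\cite[Theorem 8.5.9]{Il}. Let $J$ be an ideal of square zero in a ring $R$, let
$A\in\M(R)$, and let $x$ be a special endomorphism of $A_0=A\otimes R/J$. There is
a class
$$\ob(x)\in H^1(A_0,\OO)\otimes\Lie A_0\otimes J=\Hom(F(A_0),\Lie A_0\otimes J)$$
that vanishes if and only if $x$ lifts to a morphism $A\to A$. By rigidity, a lift
translated so as to fix the origin is again a special endomorphism, with the same
square. The class is compatible with base change, and with composition on either
side with endomorphisms of $A$. In particular it is $O_B$-linear.

Fix $t>0$ and a point $z$ of $\CC$ with values in $\bF_p$ or $\bar\Q$. Let
$(R,\fm)$ be the strictly henselian local ring of $\M$ at $j(z)$. Since $\ZZ(t)$
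is finite and unramified over $\M$,
$$\ZZ(t)\times_\M\Spec R=\coprod_x\Spec R/I_x,$$
where $x$ runs over the special endomorphisms of $A_z$ with $x^2=-t$. We call the
pieces \emph{branches}; they need not be reduced or irreducible. The ideals $I_x$
are nonzero, because $\ZZ(t)$ has finite generic fiber.

\begin{lem}\label{lem.principal}
The ideal $I=I_x$ is principal, and the obstruction to lifting $x$ from $R/I$ to
$R/\fm I$ is nonzero.
\end{lem}

\begin{proof}
By Proposition~\ref{prop.line}, the obstruction lies in $\NN_z\otimes I/\fm I$,
and $\NN_z$ is a line. So it has the form $y\otimes f$ with $f\in I$ and $y\ne0$.
Then $x$ lifts to $R/(\fm I+fR)$, which means that $I\subset\fm I+fR$. By
Nakayama's lemma $I=fR$, and $f\notin\fm I$.
\end{proof}

Hence $\OO(\ZZ(t))=\bigotimes_xI_x^{-1}$ on $\Spec R$.

Now let $\alpha\in\OK$ satisfy $\alpha^2=-t$. The endomorphism $x=1\otimes\alpha$
exists on all of $\CC$, and lifts $j$ to a morphism $\CC\to\ZZ(t)$. Let
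$\LL_\alpha$ be the dual of the pullback to $\CC$ of the conormal sheaf of
$\ZZ(t)\to\M$. This is the line bundle given locally by $j^*I_x^{-1}$. Near a
complex point, $x$ extends to the neighboring tori $A^\Top$. Its term
$\beta_1(4\pi v\|x_-\|^2)$ in $\Xi(t,v)$ gives $\LL_\alpha$ a metric.

\begin{prop}\label{prop.branch}
We have $\widehat\LL_\alpha\simeq\widehat\NN-(0,\log(4\pi e^\gamma v))$.
Consequently
$$\degh\widehat\LL_\alpha=Z(0,Dv;\bar\fa,\lambda',\alpha).$$
\end{prop}

\begin{proof}
The obstruction to lifting $x$ from $R/I$ to $R/I^2$ is canonical. So it pulls
back to a global section of $\NN\otimes\LL_\alpha^{-1}$ on $\CC$. By
Lemma~\ref{lem.principal} this section vanishes nowhere, and so is an isomorphism
$\LL_\alpha\simeq\NN$.

To compare the metrics, work on a disc uniformizing $\M(\C)$ near $j(z)$, and let
$f$ generate $I$ there. With $\Gamma=H_1(A_z,\Z)$, we have an exact sequence
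$$0\longrightarrow F(A)\longrightarrow\Gamma\otimes\OO
\overset{\pr}{\longrightarrow}\Lie A\longrightarrow0.$$
The restriction $\sigma$ of $\pr\circ x$ to $F(A)$ is holomorphic, and its value
at each point is $x_-$. We claim that $\sigma\equiv\pm\ob(x)$ modulo $f^2$.
Modulo $f$, the endomorphism $x$ is induced by a linear endomorphism of the
universal cover $\Lie A$. Lift this to a linear endomorphism $\tilde x$ modulo
$f^2$. The obstruction is, up to sign, the class of the cocycle
$\pr\circ x-\tilde x\circ\pr$ on $\Gamma$, which measures the failure of
$\tilde x$ to descend to $A$. Passing from a homomorphism on $\Gamma$ to its class
in $H^1(A,\OO)=F(A)^\vee$ is restriction to $F(A)$. There $\tilde x\circ\pr$
vanishes, and the claim follows.

So our isomorphism sends $f^{-1}$ to $\pm(\sigma/f)(z)$, and at $z$
$$-\log\|f^{-1}\|^2=\lim\big(\beta_1(4\pi v\|\sigma\|^2)+\log|f|^2\big)
=-\log\|(\sigma/f)(z)\|^2-\log(4\pi e^\gamma v).$$
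This proves the first assertion. The second follows from
Proposition~\ref{prop.line} and (\ref{CS}).
\end{proof}

\section{\bf The pullback formula}\label{sec.main}

\begin{proof}[Proof of Main Theorem B]
Comparing coefficients of $q^t$, we must show that for every $t\in\Q$
\begin{equation}\label{main}
\degh j^*\ZH(t,v)=\sum_{\alpha\in\partial^{-1},\ \tr(\alpha)=0}
Z(m_\alpha,Dv;\bar\fa,\lambda',\alpha),\qquad m_\alpha=\frac{t-N(\alpha)}D.
\end{equation}
Recall that $c=\kappa/D$. By Proposition~\ref{prop.endo}, the special
endomorphisms $x$ with $x^2=-t$ and a given component $\alpha$ correspond to the
solutions $\beta$ of (\ref{cond}) for the data $(\bar\fa,\lambda',\alpha)$ and
$m=m_\alpha$.

Let $t\ne0$. Near each point of $\CC$, the line bundle of $\ZH(t,v)$ is a product
over such $x$, and its Green function is a sum over such $x$. We collect the terms
with a given $\alpha$.

If $m_\alpha>0$, these $x$ occur only in positive characteristic. Their branches
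pull back to the divisor $\ZZ_\CC(m_\alpha)$, since
Proposition~\ref{prop.endo} holds over every connected base. Its degree is the
$\alpha$-term of (\ref{main}).

If $m_\alpha<0$, these $x$ occur only in the Green function. Here
$x_-=\delta\otimes\beta$ and $\|x_-\|^2=\kappa|N(\beta)|=D|m_\alpha|$. Each pair
$(E,\beta)$ contributes $\frac1w\beta_1(4\pi|m_\alpha|Dv)$, and the total is
again the $\alpha$-term.

If $m_\alpha=0$, then $\beta=0$. For $\alpha\notin\OK$ there is no such $x$, and
the $\alpha$-term is zero. For $\alpha\in\OK$ the contribution is
$\degh\widehat\LL_\alpha$, which is the $\alpha$-term by
Proposition~\ref{prop.branch}.

Finally let $t=0$. The terms with $\alpha\ne0$ vanish, since
$\End_{O_B}(A^\Top)\otimes\Q\simeq B$ has no nonzero element of square zero. As an
$\OK$-module, $\Lambda\simeq\OK\oplus\fb$ for some $\fb$, so
$\Lambda\otimes E\simeq E\times(\fb\otimes E)$. Since $E\mapsto\fb\otimes E$ is an
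automorphism of $\CC$, we get
$\degh j^*\widehat\omega_A=2\,\degh\widehat\omega_E$. By (\ref{const}) and
(\ref{CS}), the left side of (\ref{main}) is $Z(0,Dv;\bar\fa,\lambda',0)$, which
is the term $\alpha=0$.
\end{proof}

\end{document}
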